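\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\HHH}{\operatorname{HH}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Picent}{\operatorname{Picent}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{corollary}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}

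\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{named}
\newtheorem*{namedtheorem}{Theorem}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On the number of rigid lattices and rigid Cohen--Macaulay modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\OO$ be any discrete valuation ring, with field of fractions $K$, and let $\Lambda$ be any $\OO$-algebra. We show that a $K\otimes_\OO\Lambda$-module of dimension $n$ contains at most $4^{n^2}$ isomorphism classes of rigid $\Lambda$-lattices, and that this is optimal up to the base of the exponential. This gives bounds for Picard groups of blocks which do not depend on $\OO$. We then prove a finiteness theorem for rigid lattices over power series rings. It implies the conjecture of Dao and Shipman on rigid maximal Cohen--Macaulay modules for equicharacteristic complete local rings with singular locus of dimension at most one, and their conjecture on Cohen--Macaulay divisor classes in full.
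\end{abstract}

\maketitle

\section{Introduction}

Let $\OO$ be a discrete valuation ring with uniformiser $\pi$, residue field $k$ and field of fractions $K$. Lattices over an $\OO$-order tend to move in families, but a lattice without self-extensions has no deformations, so one expects such lattices to be rare. When $K$ has characteristic zero, they include the permutation lattices of a finite group and the invertible bimodules of a block. This article asks how rare they are, and how far the answer depends on the base ring having dimension one.

\begin{defi}
Let $R$ be a commutative Noetherian local ring and let $\Lambda$ be an $R$-algebra. A \emph{$\Lambda$-lattice} is a $\Lambda$-module which is free of finite rank over $R$. A module $L$ is \emph{rigid} if $\Ext^1_\Lambda(L,L)=0$.
\end{defi}

Eisele \cite[Theorem~A]{Eisele} proved that an order in a separable $K$-algebra has finitely many rigid lattices of each rank, provided $\OO$ is the ring of Witt vectors over an algebraically closed field. A recent preprint of OpenAI \cite[\S3]{OAintegral} contains a finiteness lemma for infinitesimally open orbits of a smooth affine group scheme. It is stated over $W(\bar{\mathbb F}_p)$, but its proof involves no separability assumption and works equally well over ramified rings. We therefore regard finiteness over a discrete valuation ring as known. Neither paper gives a bound. Our first result is a bound which depends on neither the ring nor the algebra, and which has the correct order of growth.

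\begin{namedtheorem}[Theorem A]\leavevmode
\begin{enumerate}
\item Let $\Lambda$ be any $\OO$-algebra and let $V$ be a $K\otimes_\OO\Lambda$-module of dimension $n$. The full $\Lambda$-lattices $L\subseteq V$ for which $\Ext^1_\Lambda(L,L)$ is torsion-free, and in particular the rigid ones, fall into at most $4^{n^2}$ isomorphism classes.
\item If $k$ is algebraically closed, then for every $n\geq1$ there is an $\OO$-order in $K^{n\times n}$ which has at least $4^{\lfloor n/32\rfloor^2}$ pairwise non-isomorphic rigid lattices in $K^n$.
\end{enumerate}
\end{namedtheorem}

\begin{corollary}\label{cor count}
If $\Lambda$ is generated by $r$ elements as an $\OO$-module, then there are at most $2^{(r+2)n^2}$ isomorphism classes of rigid $\Lambda$-lattices of rank $n$.
\end{corollary}

As in \cite{OAintegral}, we use Hensel's lemma to move an integral point into a transversal slice. The bound comes from choosing one slice for all the lattices at once, and then applying B\'ezout's theorem on the group rather than on the space of representations. The examples in part~(2) come from Schubert calculus.

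The finiteness of Picard groups of blocks was raised in \cite{BKL} and proved for unramified $\OO$ in \cite[Theorem~B]{Eisele}, as a consequence of the vanishing of $\HHH^1$. Our second result makes this effective and supplies a converse.

\begin{namedtheorem}[Theorem B]
Let $\Lambda$ be an $\OO$-order of rank $r$ in a separable $K$-algebra whose centre has dimension $z$.
\begin{enumerate}
\item If $\HHH^1(\Lambda)=0$, then $|\Picent(\Lambda)|\leq 4^r$ and $|\Pic_\OO(\Lambda)|\leq z!\cdot 4^r$.
\item Assume that $\OO$ is complete and $k$ is algebraically closed. If $\HHH^1(\Lambda)\neq 0$, then $|\Picent(\OO'\otimes_\OO\Lambda)|$ is unbounded as $\OO'$ runs over the valuation rings of the finite extensions of $K$.
\end{enumerate}
\end{namedtheorem}

\begin{corollary}\label{cor blocks}
Let $\OO$ be complete of characteristic zero, with $k$ algebraically closed. If $B$ is a block of a finite group over $\OO$ with $z$ absolutely irreducible ordinary characters and Cartan matrix $(c_{ij})$, then $|\Pic_\OO(B)|\leq z!\cdot 4^{\sum_{i,j}c_{ij}}$.
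\end{corollary}

Together with the proof of Donovan's conjecture in the preprint \cite{OAfield}, this bounds $|\Pic_\OO(B)|$ in terms of the order of a defect group alone, however ramified $\OO$ may be.

Over a base of higher dimension even finiteness is a problem, and the slice argument no longer applies. Dao and Shipman \cite[\S4]{DS} conjecture that a complete Noetherian local ring has only finitely many rigid maximal Cohen--Macaulay (MCM) modules of bounded multiplicity. They prove this for isolated singularities which are completions of non-negatively graded algebras over an algebraically closed field. Our third result needs no grading and allows a curve of singularities.

\begin{namedtheorem}[Theorem C]
Let $\OO$ be complete, let $R=\OO[[t_1,\ldots,t_d]]$, and let $\Lambda$ be a module-finite $R$-algebra. Assume that there is an ideal $\fa\subseteq R$ such that
\begin{enumerate}
\item $R/\fa$ is a finitely generated $\OO$-module,
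\item $\Lambda_\fq$ is free over $R_\fq$ for every prime $\fq\not\supseteq\fa$ of $R$,
\item $\fa\cdot\Ext^1_\Lambda(L,M)=0$ for all $\Lambda$-lattices $L$ and finitely generated $\Lambda$-modules $M$.
\end{enumerate}
Then there are only finitely many isomorphism classes of rigid $\Lambda$-lattices of each rank.
\end{namedtheorem}

For $d=0$ one can take $\fa=0$, so the hypotheses are then vacuous.

\begin{corollary}\label{cor MCM}
Let $A$ be a complete Noetherian local ring of positive dimension with $\dim\Sing A\leq 1$. If $A$ does not contain a field, assume that the residue characteristic $p$ is not a zero-divisor, and that no non-maximal prime in $\Sing A$ contains $p$. Then $A$ has only finitely many isomorphism classes of rigid MCM modules of any given multiplicity.
\end{corollary}

This covers all complete local domains with an isolated singularity. In equal characteristic it also covers all curve singularities, all reduced surface singularities and all normal threefold singularities. It further settles a second conjecture from \cite[\S4]{DS}, which according to that paper was known for hypersurfaces containing a field \cite{DK} but open for three-dimensional complete intersections.

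\begin{corollary}\label{cor class}
Let $A$ be a complete Cohen--Macaulay local ring satisfying Serre's condition $(R_2)$. Then only finitely many elements of the divisor class group of $A$ are MCM.
\end{corollary}

We do not prove the first conjecture of Dao and Shipman in general; in particular, our method does not reach singular loci of dimension two or more. We also do not determine the best base in Theorem~A, and the orders in its second part vary with $n$.

\begin{namedtheorem}[Notation and conventions]
Modules are left modules. An $\OO$-order is an $\OO$-algebra which is free of finite rank. For a commutative $R$-algebra $C$ we write $\Lambda_C=C\otimes_R\Lambda$. The group $\Pic_\OO(\Lambda)$ consists of the isomorphism classes of invertible $\OO$-central bimodules, and $\Picent(\Lambda)$ is the kernel of its action on the centre of $\Lambda$. A bar over a lattice or an order denotes reduction modulo $\pi$.
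\end{namedtheorem}

\section{Prerequisites}

An extension of two lattices splits over the base ring $R$. Hence $\Ext^1_\Lambda(L,L)$ is the module of $R$-linear derivations $\Lambda\to\End_R(L)$ modulo inner ones. If $\Lambda$ is module-finite, this is finitely generated and commutes with flat base change. For $R=\OO$, the long exact sequence shows that it is torsion-free if and only if $\End_\Lambda(L)\to\End_\Lambda(\bar L)$ is surjective.

The three lemmas in this section are standard. The first is the Noether--Deuring theorem.

\begin{lemma}\label{lemma ND}
Let $R\to R'$ be a flat local homomorphism of Noetherian local rings and let $\Lambda$ be a module-finite $R$-algebra. Two $\Lambda$-lattices $L$ and $L'$ which become isomorphic over $R'$ are isomorphic.
\end{lemma}
\begin{proof}
Let $\fm$ be the maximal ideal of $R$ and let $H$ be the image of $\Hom_\Lambda(L,L')$ in $\Hom_R(L/\fm L,L'/\fm L')$. By flatness, the determinant is a non-zero polynomial on $H$. If $R/\fm$ is infinite, we are done. Otherwise $L$ and $L'$ become isomorphic over a finite free local $R$-algebra, so $L^m\cong L'^m$ for some $m\geq1$. By the Krull--Schmidt theorem their completions are isomorphic, and completing does not change $H$.
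\end{proof}

Every $\OO$ has a flat local extension which is a complete discrete valuation ring with algebraically closed residue field \cite[Theorem~29.1]{Mat}.

\begin{lemma}\label{lemma bezout}
A closed subset of $\mathbb A^M$ over an algebraically closed field, defined by $s$ equations of degree at most two, has at most $2^{\min(s,M)}$ irreducible components.
\end{lemma}
\begin{proof}
Impose the equations one at a time and let $Z$ run over the components. By B\'ezout's theorem, $\sum_Z\deg Z$ at most doubles in each step, and $\sum_Z2^{\dim Z}\deg Z$ does not increase.
\end{proof}

The last lemma is a case of Elkik's lifting theorem \cite{Elkik}. We include the proof because it matters that $h$ does not depend on $C$.

\begin{lemma}\label{lemma elkik}
Let $R$ be a Noetherian ring, let $f\in R$, and let $Y$ be an affine $R$-scheme of finite type which is smooth over $R[1/f]$. The following holds for all sufficiently large $h$. If $C$ is an $f$-adically complete $R$-algebra in which $f$ is not a zero-divisor, then every point of $Y(C/f^{2h+1}C)$ agrees modulo $f^{h+1}$ with a point of $Y(C)$.
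\end{lemma}
\begin{proof}
Write $Y=\Spec R[T_1,\ldots,T_N]/J$. The map $J/J^2\to\bigoplus_\nu (R[T]/J)\,dT_\nu$ becomes split injective on inverting $f$. Clearing denominators, for large $h$ we find $\tau_1,\ldots,\tau_N\in J$ with
\[
\sum_\nu\tau_\nu\,\partial g/\partial T_\nu\equiv f^hg\pmod{J^2}\qquad\text{for all }g\in J.
\]
Suppose that $y\in C^N$ satisfies $J(y)\subseteq f^mC$ with $m>2h$, and put $y'=y-f^{-h}\tau(y)$. Then $y'\equiv y$ modulo $f^{m-h}$, and Taylor's formula gives $J(y')\subseteq f^{2m-2h}C\subseteq f^{m+1}C$. Now iterate and pass to the limit.
\end{proof}

\section{Slices and rigidity}

In this section we prove the estimate behind both upper bounds. Let $\Gamma$ be an $\OO$-order. Its units act on $\Gamma^d$ by simultaneous conjugation.

\begin{defi}
A tuple $x\in\Gamma^d$ is \emph{pure} if $T_x=\{\gamma x-x\gamma\mid\gamma\in\Gamma\}$ is a direct summand of the $\OO$-module $\Gamma^d$.
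\end{defi}

\begin{prop}\label{prop slice}
Assume that $\OO$ is complete and $k$ is algebraically closed, and let $r$ be the rank of $\Gamma$. Then each $\Gamma_K^\times$-orbit in $\Gamma_K^d$ contains at most $4^r$ orbits of $\Gamma^\times$ on pure tuples.
\end{prop}
\begin{proof}
Let $x_1,\ldots,x_N$ be pure tuples which are conjugate under $\Gamma_K^\times$, but pairwise not conjugate under $\Gamma^\times$. The modules $T_{x_i}$ have a common rank $m\leq r$. They are direct summands and $k$ is infinite, so there is an $\OO$-linear map $\ell:\Gamma^d\to\OO^m$ whose restriction to each $T_{x_i}$ is bijective.

Let $G$ be the group scheme of units of $\Gamma$, an open subscheme of $\mathbb A^r_\OO$, and define
\[
\varphi_i:\ G\longrightarrow\mathbb A^m_\OO:\ g\mapsto\ell(gx_ig^{-1}).
\]
The differential of $\varphi_i$ along the identity section is surjective. So $\varphi_i$ is smooth on an open set $U_i$ with non-empty special fibre. The images of these special fibres are non-empty open subsets of $\mathbb A^m_k$, and we choose $c\in\OO^m$ whose reduction lies in all of them. By Hensel's lemma there are $g_i\in U_i(\OO)\subseteq\Gamma^\times$ with $\varphi_i(g_i)=c$. The tuples $y_i=g_ix_ig_i^{-1}$ are pairwise distinct.

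Now work over an algebraic closure $K'$ of $K$, and let $X$ be the orbit of $x_1$. The stabiliser of $x_1$ is the unit group of its centraliser, so $X$ is smooth of dimension $m$. The differential of $\varphi_i$ at $g_i$ is surjective and factors through the tangent space of $X$ at $y_i$. Hence $\ell$ is bijective on that tangent space, and $y_i$ is an isolated point of $X\cap\ell^{-1}(c)$. The variety
\[
W=\{(g,h)\in\Gamma_{K'}\times\Gamma_{K'}\mid gh=1,\ \ell(gx_1h)=c\}
\]
maps onto $X\cap\ell^{-1}(c)$, and the preimages of the $y_i$ are disjoint, non-empty, open and closed. As $W$ is defined by $r+m$ equations of degree at most two, Lemma~\ref{lemma bezout} gives $N\leq2^{r+m}\leq4^r$.
\end{proof}

\section{Orders with many rigid lattices}

Throughout this section $k$ is algebraically closed. Call a submodule $0\neq N\subsetneq M$ over a $k$-algebra $B$ \emph{isolated} if $\Hom_B(N,M/N)=0$. We first turn isolated submodules into rigid lattices, and then find a module which has many of them.

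\begin{lemma}\label{lemma isolated}
Let $B\subseteq k^{n\times n}$ be a subalgebra and let $\Lambda$ be its preimage in $\OO^{n\times n}$. The preimages in $\OO^n$ of the isolated $B$-submodules of $k^n$ are pairwise non-isomorphic rigid $\Lambda$-lattices.
\end{lemma}
\begin{proof}
Since $\Lambda_K=K^{n\times n}$, isomorphic full lattices in $K^n$ differ by a scalar. So distinct lattices strictly between $\pi\OO^n$ and $\OO^n$ are not isomorphic.

Let $L$ be the preimage of an isolated submodule $N$, and put $Q=k^n/N$. Then $\bar L$ has the submodule $\pi\OO^n/\pi L\cong Q$, with quotient $N$. The elements of $\pi\OO^{n\times n}\subseteq\Lambda$ induce on $\bar L$ all composites $\bar L\twoheadrightarrow N\xrightarrow{\psi}Q\hookrightarrow\bar L$ with $\psi$ a $k$-linear map. Any $\theta\in\End_\Lambda(\bar L)$ therefore preserves their common kernel $Q$, and the induced maps satisfy $\theta_Q\psi=\psi\theta_N$ for all $\psi$. This forces $\theta_N$ and $\theta_Q$ to be the same scalar. Subtracting it from $\theta$ leaves an element of $\Hom_B(N,Q)=0$. Thus $\End_\Lambda(\bar L)=k$, and $\Ext^1_\Lambda(L,L)$ is torsion-free. It is also torsion, as $\Lambda_K$ is semisimple.
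\end{proof}

The use of Schubert calculus to count subrepresentations of a general quiver representation is due to Crawley-Boevey \cite{CB}; see also \cite{DSW}.

\begin{prop}\label{prop many}
For every $a\geq1$ there is a subalgebra of $k^{32a\times32a}$ for which $k^{32a}$ has at least $4^{a^2}$ isolated submodules.
\end{prop}
\begin{proof}
Let $M=U\oplus U_1\oplus\ldots\oplus U_{12}$, where $\dim U=8a$ and $\dim U_i=2a$. For $\phi=(\phi_i)$ in $H=\bigoplus_i\Hom_k(U,U_i)$, let $B_\phi\subseteq\End_k(M)$ be generated by the $\phi_i$ and the thirteen projections. Put
\[
X=\Gr(2a,U)\times\prod_{i=1}^{12}\Gr(a,U_i),\qquad \mathcal E=\bigoplus_{i=1}^{12}\mathcal Hom(\mathcal S,\mathcal Q_i),
\]
where $\mathcal S$ is the tautological subbundle on the first factor and the $\mathcal Q_i$ are the tautological quotients on the others. Both $\dim X$ and the rank of $\mathcal E$ equal $24a^2$. Each $\phi$ defines a section of $\mathcal E$, and these sections generate $\mathcal E$. The zeros of $\phi$ are $B_\phi$-submodules $N$ of $M$, and the tangent space to the zero scheme at $N$ is $\Hom_{B_\phi}(N,M/N)$.

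The incidence variety $\mathcal Z\subseteq H\times X$ is a vector bundle over $X$. It is therefore smooth and irreducible of dimension $\dim H$, and $\mathcal Z\to H$ is \'etale at $(\phi,N)$ exactly when $N$ is isolated. Such a point exists. For $a=1$, take $U=k^2\oplus k^6$, $U_i=k\oplus k$ and $\phi_i=\alpha_i\oplus\beta_i$, where $(\alpha_i,\beta_i)$ runs over the twelve pairs of a coordinate function on $k^2$ and one on $k^6$. Let $N$ be the sum of the first summands. A homomorphism $N\to M/N$ consists of $\psi:k^2\to k^6$ and scalars $\psi_i$ with $\beta_i\psi=\psi_i\alpha_i$. Restricting to the kernels of the $\alpha_i$ shows that $\psi=0$, and then all $\psi_i$ vanish. For general $a$, take $a$ copies of this example.

The non-\'etale locus thus has dimension less than $\dim H$. So for general $\phi$ all zeros are reduced and are isolated submodules, and their number is $\delta=\int_Xc_{\rm top}(\mathcal E)$. For surjective $\phi_i$, the zero scheme of $\phi_i$ in $\Gr(2a,U)\times\Gr(a,U_i)$ is smooth of the expected codimension. It maps birationally onto the Schubert variety $\{S\mid\dim(S\cap\ker\phi_i)\geq a\}$, whose class is $\sigma_{(a^a)}$. Hence
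\[
\delta=\int_{\Gr(2a,8a)}\sigma_{(a^a)}^{12}.
\]
By the Littlewood--Richardson rule \cite[\S14.7]{Fulton}, this is the multiplicity of $\det^{6a}$ in $W^{\otimes12}$, where $W$ is the simple $\GL_{2a}(\C)$-module of highest weight $(a^a,0^a)$. Write $W^{\otimes6}=\bigoplus_\lambda W_\lambda^{\oplus m_\lambda}$, with $\lambda$ running over the partitions of $6a^2$ with at most $2a$ parts. Since $W\cong W^*\otimes\det^a$, we have $\delta=\sum_\lambda m_\lambda^2$.

Weyl's formula gives $\dim W=\prod_{i\leq a<j\leq 2a}\bigl(1+a/(j-i)\bigr)$. The mean of $j-i$ is $a$, and $s\mapsto\log(1+a/s)$ is convex, so $\dim W\geq2^{a^2}$. Cauchy's formula gives
\[
\sum_\lambda(\dim W_\lambda)^2=\dim\operatorname{Sym}^{6a^2}(\C^{2a}\otimes\C^{2a})=\binom{10a^2-1}{6a^2}\leq2^{10a^2}.
\]
By the Cauchy--Schwarz inequality, $2^{12a^2}\leq\bigl(\sum_\lambda m_\lambda\dim W_\lambda\bigr)^2\leq\delta\cdot2^{10a^2}$.
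\end{proof}

\section{Families of lattices}\label{section families}

In this section $\OO$ is complete. To prove Theorem~C we will truncate lattices so that they are parametrised by a scheme of finite type over $\OO$. Truncation can destroy rigidity, but the following property survives.

A \emph{thickening} is a commutative $\OO$-order $D$ together with an $\OO$-algebra homomorphism $D\to\OO$ with nilpotent kernel. Let $\Sigma$ be a module-finite $\OO$-algebra, let $B$ be a finitely generated commutative $\OO$-algebra, and let $\mathcal M$ be a $\Sigma_B$-module which is free of finite rank over $B$. For an $\OO$-algebra homomorphism $y:B\to\OO$ write $\mathcal M_y=\OO\otimes_B\mathcal M$.

\begin{defi}
The point $y$ is \emph{stationary} if, whenever it factors as $B\to D\to\OO$ for a thickening $D$, the $\Sigma_D$-modules $D\otimes_B\mathcal M$ and $D\otimes_\OO\mathcal M_y$ are isomorphic.
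\end{defi}

\begin{prop}\label{prop stationary}
The $\Sigma$-lattices $\mathcal M_y$ with $y$ stationary fall into finitely many isomorphism classes.
\end{prop}
\begin{proof}
Each $y$ factors through the quotient of $B$ by a minimal prime, and it remains stationary there. So we may assume that $B$ is a domain containing $\OO$. There are finitely many primes $\fp$ minimal over $\pi B$. By the Krull--Akizuki theorem, each $B_\fp$ is dominated by only finitely many valuation rings of the field of fractions of $B$, all of them discrete. We will attach to each stationary $y$ one of these rings $\mathcal W$, in such a way that
\begin{equation}\label{eqn W}
\mathcal W\otimes_B\mathcal M\cong\mathcal W\otimes_\OO\mathcal M_y.
\end{equation}
This suffices, since $\mathcal W$ then determines $\mathcal M_y$ by Lemma~\ref{lemma ND}.

Let $\widehat B$ be the completion of $B$ at the maximal ideal $(\ker y,\pi)$. Let $C$ be the quotient of $\widehat B$ by a minimal prime contained in $(\ker y)\widehat B$, and put $J=(\ker y)C$. Then $(C,\mathfrak n)$ is a complete local domain with $C/J=\OO$, and $B\to C$ is injective because $\widehat B$ is flat over $B$. The symbolic power $J^{(i)}$ is $J$-primary and $\pi\notin J$, so $C/J^{(i)}$ is a thickening. Moreover $\bigcap_iJ^{(i)}=0$, as $C$ is a domain. By Chevalley's lemma \cite[Ch.~VIII, Theorem~13]{ZS}, each power of $\mathfrak n$ contains some $J^{(i)}$. Since $y$ is stationary, $C\otimes_B\mathcal M$ and $C\otimes_\OO\mathcal M_y$ are isomorphic modulo every power of $\mathfrak n$.

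The homomorphisms between these two modules are the kernel of a linear map $\Psi:E\to E'$ of finite free $C$-modules, where $E$ is a module of square matrices. We have just found, for each $N$, an invertible $g\in E$ with $\Psi(g)\in\mathfrak n^NE'$. For large $N$, the Artin--Rees lemma gives $g'\in\mathfrak nE$ with $\Psi(g')=\Psi(g)$. Then $g-g'$ is an isomorphism, so
\begin{equation}\label{eqn C}
C\otimes_B\mathcal M\cong C\otimes_\OO\mathcal M_y.
\end{equation}

Let $\mathfrak P$ be a prime of $C$ minimal over $\pi C$. The domain $B$ is universally catenary, so $\widehat B$ is equidimensional \cite[Theorem~31.7]{Mat}. Hence
\[
\dim C/\mathfrak P=\dim C-1=\dim\widehat B-1=\dim\widehat B/\pi\widehat B.
\]
The preimage of $\mathfrak P$ in $\widehat B$ is therefore minimal over $\pi\widehat B$, and by going-down $\fp=\mathfrak P\cap B$ is minimal over $\pi B$. Choose a discrete valuation ring $\mathcal V$ dominating $C_{\mathfrak P}$, and let $\mathcal W$ be its intersection with the field of fractions of $B$. Then $\mathcal W$ dominates $B_\fp$. By \eqref{eqn C} the two sides of \eqref{eqn W} become isomorphic over $\mathcal V$, so \eqref{eqn W} follows from Lemma~\ref{lemma ND}.
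\end{proof}

For the rest of this section let $R$, $\Lambda$ and $\fa$ be as in Theorem~C. Each $t_i$ is integral over $\OO$ modulo $\fa$. By Weierstrass preparation, $\fa$ therefore contains a distinguished polynomial $f_i\in\OO[t_i]$ of positive degree. Put $\ff_m=(f_1^m,\ldots,f_d^m)$. This ideal is generated by a regular sequence, and $R/\ff_m$ is an $\OO$-order.

The next lemma is Maranda's theorem, in the form familiar from the theory of Cohen--Macaulay modules \cite[Ch.~6]{Yoshino}.

\begin{lemma}\label{lemma maranda}
If $L$ and $L'$ are $\Lambda$-lattices with $L/\ff_2L\cong L'/\ff_2L'$, then $L\cong L'$.
\end{lemma}
\begin{proof}
Put $M_j=L'/(f_1^2,\ldots,f_j^2)L'$, and suppose we have a surjection $\phi:L\to M_j$ with $j\geq1$. The obstruction to lifting $\phi$ to $M_{j-1}$ lies in $\Ext^1_\Lambda(L,M_{j-1})$. The obstruction to lifting the composite $L\to M_j\to M_{j-1}/f_jM_{j-1}$ is $f_j$ times this class, and so vanishes. The resulting map $L\to M_{j-1}$ is surjective by Nakayama's lemma. By induction we get a surjection $L\to L'$ between lattices of the same rank.
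\end{proof}

Fix $n$, and let $X$ be the affine $R$-scheme of finite type whose $C$-points are the $\Lambda_C$-module structures on $C^n$. It need not be smooth away from $V(\fa)$. We repair this without losing any $R$-points.

\begin{lemma}\label{lemma Y}
There is an affine $X$-scheme $Y$ of finite type such that $Y(R)\to X(R)$ is surjective and $Y$ is smooth over each $R[1/f_i]$.
\end{lemma}
\begin{proof}
Let $a_1,\ldots,a_r$ generate $\Lambda$ as an $R$-module. For $\rho\in X(C)$ let $F$ be the corresponding module, let $P=\Lambda\otimes_RF$, and let $\mu:P\to F$ be the multiplication map. Note that $P$ is a free $\Lambda_C$-module. Define
\[
\Phi_\rho:\ \Hom_C(F,P)\longrightarrow\Hom_C(F,P)^r\oplus\End_C(F):\ \sigma\mapsto\bigl((a_j\sigma-\sigma a_j)_j,\ \mu\sigma\bigr).
\]
This map and its cokernel $Q_\rho$ commute with base change. For the universal $\rho$, choose a presentation matrix $\mathbf A$ of $Q_\rho$ and a vector $w$ representing the class of $(0,\id)$. Let
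\[
Y(C)=\{(\rho,u_1,\ldots,u_d)\mid\rho\in X(C),\ \mathbf A(\rho)u_l=f_l\,w(\rho)\text{ for }1\leq l\leq d\}.
\]
Then $\rho$ lifts to $Y(C)$ if and only if each $f_l\cdot\id_F$ factors $\Lambda_C$-linearly through $\mu$. For $C=R$ this always holds, because $f_l$ annihilates $\Ext^1_\Lambda(F,\ker\mu)$.

To check smoothness, let $C\to C_0$ be a surjection of $R[1/f_i]$-algebras with square-zero kernel, and take a point of $Y(C_0)$. Its module is projective over $\Lambda_{C_0}$, since $f_i$ is invertible. By lifting idempotents, it lifts to a projective $\Lambda_C$-module $F$. By hypothesis~(2), $\Lambda_C$ is projective over $C$. Hence so is $F$, and lifting the given basis yields a point $\rho\in X(C)$.

The source and target of $\Phi_\rho$ are finitely generated projective $C$-modules. Its kernel $\Hom_{\Lambda_C}(F,\ker\mu)$ commutes with arbitrary base change, because $F$ is projective and $\mu$ splits. So $Q_\rho$ is flat, and therefore projective. It follows that the image and the kernel of $\mathbf A(\rho)$ are direct summands. The image contains $w(\rho)$, again because $\mu$ splits. Thus every solution of $\mathbf A(\rho)u_l=f_lw(\rho)$ over $C_0$ lifts to $C$.
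\end{proof}

Choose $h\geq1$ so that Lemma~\ref{lemma elkik} holds for $Y$ and all $f_i$, and put $c=2h+1$. Since $R/\ff_c$ is an $\OO$-order, the Weil restriction $D\mapsto Y(D\otimes_\OO R/\ff_c)$ is represented by a finitely generated $\OO$-algebra $B$. Let $\Sigma=\Lambda/\ff_2\Lambda$, and let $\mathcal M$ be the reduction modulo $\ff_2$ of the universal module over $B\otimes_\OO R/\ff_c$. This is a $\Sigma_B$-module which is free of finite rank over $B$.

\begin{prop}\label{prop rigid stationary}
For every rigid $\Lambda$-lattice $L$ of rank $n$ there is a stationary point $y:B\to\OO$ with $\mathcal M_y\cong L/\ff_2L$.
\end{prop}
\begin{proof}
Choose a point of $Y(R)$ lying over $L$, and let $y$ be its reduction modulo $\ff_c$. Suppose that $y$ factors through a thickening $D$, with $I=\ker(D\to\OO)$. Put $C=D\otimes_\OO R$. The map $B\to D$ is a point of $Y(C/\ff_cC)$. The ring $C/(f_1^c,\ldots,f_{j-1}^c)$ is $f_j$-adically complete, and $f_j$ is not a zero-divisor in it. Applying Lemma~\ref{lemma elkik} to these rings for $j=d,\ldots,1$, we obtain a point of $Y(C)$ which agrees with the given one modulo $\ff_2$. It defines a $\Lambda_C$-lattice $\widetilde L$ with $\widetilde L/\ff_2\widetilde L\cong D\otimes_B\mathcal M$. The lattice $\widetilde L/I\widetilde L$ reduces to $\mathcal M_y\cong L/\ff_2L$, so it is isomorphic to $L$ by Lemma~\ref{lemma maranda}.

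Let $I_j=D\cap KI^j$. Then $I_1=I$ and $I_j=0$ for large $j$, and each $I_j/I_{j+1}$ is free over $\OO$ and annihilated by $I$. Since $\widetilde L$ is flat over $D$, the $\Lambda$-module $I\widetilde L$ has a finite filtration with factors $(I_j/I_{j+1})\otimes_\OO L$. These are direct sums of copies of $L$, so $\Ext^1_\Lambda(L,I\widetilde L)=0$. Hence $\widetilde L\to L$ has a $\Lambda$-linear section. The induced map $D\otimes_\OO L\to\widetilde L$ is an isomorphism by Nakayama's lemma. Reducing it modulo $\ff_2$ gives $D\otimes_\OO\mathcal M_y\cong D\otimes_B\mathcal M$.
\end{proof}

\section{Proofs of the main theorems and applications}

\begin{proof}[Proof of Theorem~A]
(1) We may assume that $V$ contains a full lattice. The image of $\Lambda$ in $\End_K(V)$ is then an $\OO$-order, spanned by the images of some $a_1,\ldots,a_d\in\Lambda$. A full lattice $L$ with a basis affords a representation $\rho:\Lambda\to\Gamma=\OO^{n\times n}$, and hence a tuple $x=(\rho(a_i))_i\in\Gamma^d$. All these tuples are conjugate under $\Gamma_K^\times$, and two of them are conjugate under $\Gamma^\times$ if and only if the lattices are isomorphic.

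Assume that $\Ext^1_\Lambda(L,L)$ is torsion-free. If $\gamma x-x\gamma=\pi v$ with $\gamma\in\Gamma$ and $v\in\Gamma^d$, then $\pi^{-1}[\gamma,\rho(-)]$ is a derivation $\Lambda\to\Gamma$ whose class is annihilated by $\pi$. It is therefore inner, and $v\in T_x$. So $x$ is pure.

Now extend $\OO$ to a complete discrete valuation ring with algebraically closed residue field. Pure tuples stay pure, and non-isomorphic lattices stay non-isomorphic by Lemma~\ref{lemma ND}. Proposition~\ref{prop slice} gives the bound.

(2) For $n<32$ take $\OO^{n\times n}$. Otherwise let $a=\lfloor n/32\rfloor$, let $B$ be as in Proposition~\ref{prop many}, and apply Lemma~\ref{lemma isolated} to $B\times k^{(n-32a)\times(n-32a)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor count}]
If $L$ is rigid, then so is $K\otimes_\OO L$. Over an algebraic closure of $K$, a rigid module has an open orbit in the variety of $n$-dimensional modules, by Voigt's lemma \cite{Gabriel}. This variety is defined by equations of degree at most two in $rn^2$ variables. By Lemmas~\ref{lemma bezout} and~\ref{lemma ND} there are at most $2^{rn^2}$ possibilities for $K\otimes_\OO L$. Now apply Theorem~A.
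\end{proof}

\begin{proof}[Proof of Theorem~B]
(1) The group $\Pic_\OO(\Lambda)/\Picent(\Lambda)$ acts faithfully on the centre of $\Lambda_K$, so it has order at most $z!$. To bound $\Picent(\Lambda)$ we may, by Lemma~\ref{lemma ND}, assume that $\OO$ is complete and $k$ is algebraically closed. Passing to a basic order does not increase the rank, so we may also assume that $\Lambda$ is basic. Then $\Picent(\Lambda)$ is the group of automorphisms fixing the centre, modulo inner automorphisms.

Let $a_1,\ldots,a_r$ be a basis of $\Lambda$, and attach to such an automorphism $\alpha$ the tuple $x_\alpha=(\alpha(a_i))_i\in\Lambda^r$. The derivations of $\Lambda$ form a direct summand of $\End_\OO(\Lambda)\cong\Lambda^r$, and they are all inner. Hence $x_{\id}$ is pure, and so is each $x_\alpha$. By the Skolem--Noether theorem all $x_\alpha$ are conjugate under $\Lambda_K^\times$. Finally, $x_\alpha$ and $x_\beta$ are conjugate under $\Lambda^\times$ if and only if $\alpha\beta^{-1}$ is inner. So Proposition~\ref{prop slice} applies with $\Gamma=\Lambda$.

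(2) Here $\HHH^1(\Lambda)$ is a non-zero torsion module. The rank of $\operatorname{ad}:\Lambda\to\End_\OO(\Lambda)$ therefore drops modulo $\pi$, which means that the centre of $\bar\Lambda$ has dimension greater than $z$. So the group of inner automorphisms of $\bar\Lambda$ has dimension less than $r-z$.

Let $\mathcal I$ be the closure in the $\OO$-scheme $\GL(\Lambda)$ of the algebraic group of inner automorphisms of $\Lambda_K$. Its points are automorphisms fixing the centre of $\Lambda$. It is integral and flat and contains the identity section, so its special fibre has dimension $r-z$. Thus $\mathcal I(k)$ meets infinitely many cosets of the inner automorphisms of $\bar\Lambda$. By flatness, any finitely many points of $\mathcal I(k)$ lift to $\mathcal I(\OO')$ for some finite extension $\OO'$ \cite[Proposition~10.1.36]{Liu}. Points in different cosets lift to different elements of $\Picent(\OO'\otimes_\OO\Lambda)$.
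\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor blocks}]
For a finite group $G$ we have $\HHH^1(\OO G)\cong\bigoplus_g\Hom(C_G(g),\OO)=0$, where $g$ runs over representatives of the conjugacy classes. Apply Theorem~B to the basic order of $B$, which has rank $\sum_{i,j}c_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
By Propositions~\ref{prop rigid stationary} and~\ref{prop stationary}, the rigid lattices of rank $n$ have only finitely many reductions modulo $\ff_2$, up to isomorphism. By Lemma~\ref{lemma maranda} each reduction determines the lattice.
\end{proof}

For the application to commutative rings we need a uniform annihilator theorem. \emph{If $S$ is a complete Noetherian local ring, then there is an $s\geq1$ such that the ideal of elements annihilating $\Ext^s_S(M,N)$ for all finitely generated $M$ and $N$ defines the singular locus of $S$.} This is \cite[Theorem~5.3]{IT} in equal characteristic. In general it follows from \cite[Theorem~4.3]{IT} and the existence of strong generators proved in \cite{DLT}.

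\begin{proof}[Proof of Corollary~\ref{cor MCM}]
Let $\fm$ be the maximal ideal of $A$. If $A$ contains a field, choose a coefficient field $k$ and an element $\pi\in\fm$ outside the minimal primes of $A$ and outside the non-maximal primes in $\Sing A$. Put $\OO=k[[\pi]]$. Otherwise let $\OO$ be a coefficient ring and $\pi=p$. Extend $\pi$ to a system of parameters $\pi,t_1,\ldots,t_d$. Then $A$ is finite over $R=\OO[[t_1,\ldots,t_d]]$, and the MCM modules are the non-zero $A$-lattices. If $\fm^b$ lies in the parameter ideal, the $R$-rank of such a module is at most $b^{d+1}$ times its multiplicity. The image $Z$ of $\Sing A$ in $\Spec R$ is closed, and meets $V(\pi)$ in at most the closed point. So $R/\fa$ is finite over $\OO$ whenever $V(\fa)=Z$.

Let $\Lambda$ be the quotient of $A$ by its $R$-torsion ideal. Rigid $A$-lattices are rigid $\Lambda$-lattices. If $\fp\in\Spec\Lambda$ and $A_\fp$ is regular, then $A_\fp$ is a domain and equals $\Lambda_\fp$. So $\Lambda_\fq$ is regular for $\fq\notin Z$. By going-down its maximal ideals have the same height as $\fq$, and hence $\Lambda_\fq$ is free over $R_\fq$.

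It remains to check hypothesis~(3) of Theorem~C. By the result just quoted, there are $s\geq1$ and an ideal $\mathfrak c\subseteq R$ with $V(\mathfrak c)\subseteq Z$ which annihilates $\Ext^s_\Lambda$ on finitely generated modules. Let $L$ be a lattice of rank $n$. Applying $\Hom_\Lambda(-,L)$ to the bar resolution of $\Lambda$ gives an exact sequence
\[
0\longrightarrow L\longrightarrow G_0^{\,n}\longrightarrow G_1^{\,n}\longrightarrow\cdots,\qquad G_i=\Hom_R(\Lambda^{\otimes_R(i+1)},R),
\]
where $\Lambda$ acts on $G_i$ through the last tensor factor. The $G_i$ do not depend on $L$. For $\fq\notin Z$ the module $(G_i)_\fq$ is free over $R_\fq$, and therefore projective over the regular ring $\Lambda_\fq$. Let $\mathfrak b$ be the ideal of those $f\in R$ for which multiplication by $f$ on $G_0\oplus\ldots\oplus G_s$ factors through a projective $\Lambda$-module. Then $V(\mathfrak b)\subseteq Z$, and $\mathfrak b$ annihilates $\Ext^j_\Lambda(G_i,-)$ for $j\geq1$ and $i\leq s$. Dimension shifting shows that $\mathfrak b^{s-1}\mathfrak c$ annihilates $\Ext^1_\Lambda(L,M)$ for all finitely generated $M$. Theorem~C now applies, with $\fa$ the product of $\mathfrak b^{s-1}\mathfrak c$ and the ideal of $Z$.
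\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor class}]
The ring $A$ is a normal domain, and it is regular if $\dim A\leq2$. Over a Cohen--Macaulay local ring satisfying $(R_2)$, every MCM module of rank one is rigid \cite[\S4]{DS}. If $\dim A=3$, then $A$ has an isolated singularity, and Corollary~\ref{cor MCM} applies.

For $\dim A\geq4$ we use induction. By the local Bertini theorem of Flenner and Trivedi \cite{Flenner,Trivedi}, there is an $x\in\fm$ which avoids any given finite set of non-maximal primes and satisfies $x\notin\fp^{(2)}$ for all primes $\fp\neq\fm$. Choose it to avoid the finitely many primes of height three in $\Sing A$. Then $A/xA$ is Cohen--Macaulay and satisfies $(R_2)$. If $L$ is MCM of rank one over $A$, then so is $L/xL$ over $A/xA$.

It suffices to show that $L/xL$ determines $L$. Let $L'$ be MCM with $L'/xL'\cong L/xL$. Then
\[
\Ext^1_A(L,L'/xL')\cong\Ext^1_{A/xA}(L/xL,L/xL)=0.
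\]
So multiplication by $x$ is surjective on $\Ext^1_A(L,L')$, and this module vanishes by Nakayama's lemma. The given isomorphism therefore lifts to a map $L\to L'$. This is a surjection between torsion-free modules of rank one, and hence an isomorphism.
\end{proof}

\end{document}
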